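# The State Dependence of the O(m_eα⁷) Positronium Hyperfine Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete dependence of the order $m_e\alpha^7$ positronium hyperfine splitting $W_n$ on the principal quantum number $n$, including all non-logarithmic terms. Scattering and annihilation channels are both covered. The normalized difference $n^3W_n-W_1$ follows in closed form in terms of harmonic sums and a tabulated hydrogenic Bethe logarithm. For $n=2$ it equals 5387.8 kHz, of which 21.1 kHz is of order $m_e\alpha^7$. The single-photon annihilation contribution, previously known at this order for $n=1$, is obtained for all $n$.

## 1 Introduction

Positronium contains no hadrons, and its spectrum tests bound state QED with maximal recoil and with virtual annihilation. Let $W_n$ be the energy difference between the $n^3S_1$ and $n^1S_0$ levels. Through order $m_e\alpha^6$ it is known for all $n$. The single-photon annihilation part was obtained by Hoang, Labelle and Zebarjad [1] (see also [2]), and the remaining state dependence in Refs. [3].

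At the next order the ground state splitting has the form [4]

$$
W_1^{(7)}=\frac{m_e\alpha^7}{\pi}\Big[-\frac78\ln^2\alpha+\Big(\frac{17}{3}\ln2-\frac{217}{90}\Big)\ln\alpha+\text{const}\Big].\tag{1}
$$

The constant is only partly known. Baker, Marquard, Penin, Piclum and Steinhauser [5] calculated its single-photon annihilation part, and Marcu [6] studied the ultrasoft part, both for $n=1$. Many hard contributions, which scale as $1/n^3$, are also available [7].

All terms proportional to $1/n^3$, including the uncalculated hard three-loop diagrams, cancel in

$$
D_n=n^3W_n-W_1 .\tag{2}
$$

This combination has long been used for hydrogen [8]. Jentschura and Yerokhin [9] determined its non-recoil radiative correction for all $n$, and its leading recoil correction was recently revised in Ref. [10]. Related calculations exist for quarkonium wave functions at the origin [11] and for triplet states of helium [12]. The latter includes two-photon exchange at the order in momenta that is needed here.

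In this paper we calculate $D_n$ completely at order $m_e\alpha^7$. The result is Eq. (27). To our knowledge, no positronium S-state interval or combination of intervals has previously been completed at this order. The case $n=2$ concerns the measurement described in Ref. [13]. We do not determine the full constant in Eq. (1).

Section 2 identifies the contributions, and Sec. 3 specifies the regularization. Sections 4 and 5 contain the matching and the bound state calculation. Section 6 gives the absolute single-photon annihilation shift. Checks and numerical values are in Sec. 7, a summary is in Sec. 8, and the integrals are collected in two appendices.

## 2 The Conceptual Framework

We use potential NRQED [14] in Coulomb gauge and set $m_e=1$. The initial and final relative momenta are $\mathbf p$ and $\mathbf p'$, and

$$
\mathbf q=\mathbf p'-\mathbf p,\qquad \mathbf P=\tfrac12(\mathbf p+\mathbf p'),\qquad \Sigma=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2 .
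$$

Let $V^{(k)}$ be the potential of order $m_e\alpha^k$, and $E_{\rm us}$ the electric dipole self-energy of the atom. Then

$$
\Delta E^{(7)}=\langle V^{(7)}\rangle+2\Big\langle V^{(4)}\frac1{(E-H)'}V^{(5)}\Big\rangle+\delta_{V^{(4)}}E_{\rm us}+\dots,\tag{3}
$$

where $\delta_V$ is the first-order variation caused by $V$. The dots stand for corrections to the dipole coupling.

**Ultrasoft terms.** Corrections that are linear in the spins, or of rank two in them, vanish in an S state. Two magnetic dipole vertices leave the spatial wave function unchanged and give a scaleless integral. Ultrasoft photons therefore affect the splitting only through the contact terms of $V^{(4)}$.

**Hard terms.** A potential $\alpha^a\Sigma/m_e^b$ has degree $b-2$ in the momenta and contributes at order $m_e\alpha^{a+b+1}$. Thus $V^{(7)}$ has $a+b=6$. Contact terms with $b=2$ drop out of $D_n$, which removes three- and four-photon annihilation entirely. What remains are one-loop four-fermion terms with two derivatives, and one-loop corrections to the vertices and the photon propagator.

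**Soft terms.** Each transverse photon vertex costs at least one factor $1/m_e$. Each spin matrix and each power of $\mathbf P$ comes with its own factor $1/m_e$. This includes kinetic energy insertions, which act through $[\mathbf p^2,e^{i\mathbf k\cdot\mathbf r}]$.

For classical sources on straight lines, one-photon exchange is exact. Soft loops therefore need a seagull vertex or a further commutator. In particular, each additional Coulomb interaction must be commuted with a fermion momentum. There are three cases.

- For $b=2$ there are only two $\boldsymbol\sigma\cdot\mathbf B$ vertices, so no soft loop occurs.
- For $b=3$ there is one spin-orbit vertex, one kinetic insertion or one $\mathbf A^2$ vertex. The first two allow at most one Coulomb interaction, and the third allows none. Hence $a\le2$. These terms reach order $m_e\alpha^7$ only through the anomalous magnetic moment.
- For $b=4$, a term with $\Sigma$ and two powers of $\mathbf P$ uses up all factors $1/m_e$ and is classical. A term linear in $\mathbf P\cdot\mathbf q$ is excluded by hermiticity and time reversal. The soft one-loop term therefore depends on $\mathbf q$ alone.

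It follows that the on-shell one-loop amplitude fixes the $\alpha^2/m_e^4$ potential without off-shell ambiguity. In three dimensions the iterated tree potentials have odd degree in the momenta. The required potential is thus the part of that amplitude of *even* degree.

## 3 The Regularization Scheme

Bound state quantities are given in atomic units of the reduced mass, where $H=\mathbf p^2/2-1/r$. For positronium the unit of momentum is $\alpha/2$ and that of energy is $\alpha^2/2$. We write $\doteq$ for equality up to an $n$-independent term, and define

$$
h_n=\sum_{k=1}^n\frac1k-\ln n-\frac1{2n},\qquad L_n=h_n-\frac3{2n},\qquad S_n=\sum_{k=1}^n\frac1{k^2}.\tag{4}
$$

The matrix elements in Eq. (3) diverge at short distances. We discard power divergences. A local term proportional to $E_n|\psi_n(0)|^2$ has a one-loop coefficient at this order and is fixed by the matching. All remaining divergences multiply $|\psi_n(0)|^2$ and cancel in $D_n$.

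In the matching we use a photon mass $\lambda$. The standard relation $\ln\lambda=\ln2\epsilon-5/6$ converts it to an ultrasoft cutoff $\epsilon=\Lambda\alpha^2/2$:

$$
\ln\lambda=\ln\Lambda+2\ln\alpha-\tfrac56 .\tag{5}
$$

The dipole coupling of positronium equals that of hydrogen with the reduced mass, so that

$$
E_{\rm us}=\frac{4\alpha^3}{3\pi n^3}\,(\ln2\Lambda-\ln k_0),
$$

where $\ln k_0$ is the Bethe logarithm. For a contact potential $V$ we can likewise use the hydrogenic result [9, 15], $\delta_VE_{\rm us}=(\alpha^3/\pi)\langle V\rangle U_n$, with

$$
U_n=-\frac23\ln^2\Lambda+\Big[4-4\ln2+\frac83\Big(L_n+\frac1{4n^2}\Big)\Big]\ln\Lambda+N_n .\tag{6}
$$

For $n=1,2,3,4$ one has $N_n=17.855672,\ 12.032142,\ 10.449809,\ 9.722413$ [9].

## 4 The Matching Calculation

### 4.1 One-photon exchange

Here we keep general masses $m_i$ and anomalous moments $\kappa_i$, to allow comparison with hydrogen. Put $\mu=1+\kappa$ and $c=1+2\kappa$. The relevant terms of the charge and current of particle 1 are

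$$
\frac{j^0}{e}=1+c\,\frac{2i\boldsymbol\sigma\cdot(\mathbf q\times\mathbf P)-\mathbf q^2}{8m^2},
$$

$$
\frac{\mathbf j}{e}=\frac{\mathbf P}{m}+\frac{i\mu\,\boldsymbol\sigma\times\mathbf q}{2m}\Big(1-\frac{\mathbf p^2+\mathbf p'^2}{4m^2}\Big)+\frac{i\mu(\mathbf P\cdot\mathbf q)\,\mathbf P\times\boldsymbol\sigma+i\kappa\,\mathbf P\;\boldsymbol\sigma\cdot(\mathbf q\times\mathbf P)}{4m^3}.
$$

For particle 2 the momenta are reversed. We form $(j_1^0j_2^0-\mathbf j_{1\perp}\cdot\mathbf j_{2\perp})/\mathbf q^2$ and replace $\sigma_1^i\sigma_2^j$ by $\delta^{ij}\Sigma/3$. Retardation is included through $q_0^2\to-(\mathbf P\cdot\mathbf q)^2/m_1m_2$. With $V_F=2\pi\alpha\Sigma/(3m_1m_2)$, the result is

$$
\begin{aligned}
\frac{V}{V_F}={}&\mu_1\mu_2+\frac{c_1c_2P_\perp^2/8-\mu_1\mu_2P_\parallel^2}{m_1m_2}\\
&+\Big\{\frac{\mu_2}{4m_1^2}\big[\kappa_1P_\perp^2-\mu_1(\mathbf p^2+\mathbf p'^2+2P_\parallel^2)\big]+(1\leftrightarrow2)\Big\}.
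\end{aligned}\tag{7}
$$

The components $P_\parallel$ and $P_\perp$ refer to the direction of $\mathbf q$.

The spin-orbit coupling $-(ec/4m^2)\,\boldsymbol\sigma\cdot\mathbf E\times(\mathbf p-e\mathbf A)$ also produces the term $(e^2c/4m^2)\,\boldsymbol\sigma\cdot\mathbf E\times\mathbf A$. It does so twice: once directly, and once when $\partial_t\mathbf A$ is integrated by parts. Inserting the dipole field of the other particle gives

$$
V_{\rm sg}=\frac{\alpha^2\Sigma}{6r^4}\,\frac{c_1\mu_2}{m_1^2m_2}+(1\leftrightarrow2).\tag{8}
$$

The one-loop form factors are

$$
F_1=1+\frac{\alpha}{3\pi}\mathbf q^2\Big(\ln\lambda+\frac38\Big),\qquad F_2=\frac\alpha{2\pi}\Big(1-\frac{\mathbf q^2}6\Big),
$$

and vacuum polarization gives a factor $1+\alpha\mathbf q^2/15\pi$. For positronium these slopes add

$$
V_{\rm sl}=V_F\,\frac\alpha\pi\,\mathbf q^2\Big(\frac23\ln\lambda+\frac3{20}\Big).\tag{9}
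$$

### 4.2 Two-photon exchange

Put $\tau=\mathbf q^2/4$, $\eta^2=1+\tau$ and $\mathcal E^2=1+\mathbf p^2$. The mean four-momenta of the two lines are $\eta v_1$ and $\eta v_2$, with $v_i^2=1$. We define

$$
w=v_1\cdot v_2=1+2\mathbf P^2/\eta^2,\qquad\gamma_s=1+2\mathbf p^2,\qquad\gamma_u=1+2\mathbf P^2 .
$$

The photons carry momenta $k_{1,2}=q/2\pm k$. With $z=k^2+\tau$ and $a_i=v_i\cdot k$, the fermion denominators are $d_1=z+2\eta a_1$ and $d_2=z\mp2\eta a_2$. The upper sign belongs to the ladder and the lower sign to the crossed diagram.

For $K=\eta v+k$, the spin-dependent part of $\bar u'\gamma^\nu(\gamma\cdot K+1)\gamma^\mu u$ is

$$
K^\mu J^\nu+K^\nu J^\mu-g^{\mu\nu}K\cdot J+i\varepsilon^{\mu\nu\rho\sigma}\big[(\eta k+\tau v)_\rho\,s_{\perp\sigma}+k_\rho\,s_{\parallel\sigma}\big].
$$

In the rest frame of $v$ one has $J=(0,i\boldsymbol\sigma\times\mathbf q/2)$ and $s_{\perp,\parallel}=(0,\boldsymbol\sigma_{\perp,\parallel})$. The Wigner rotations to these frames affect the even spin-spin amplitude only at fourth order in the momenta.

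We contract the two lines and sum over three spin directions. Two of them are orthogonal to both $v_i$. The third is the unit vector $e_i\perp v_i$ in the plane of $v_1$ and $v_2$. It obeys

$$
e_1\cdot e_2=-w,\qquad (v_1\cdot e_2)(k\cdot e_1)=a_2-wa_1,\qquad (v_1\cdot e_2)(v_2\cdot e_1)=1-w^2,
$$

and the same relations with $1\leftrightarrow2$. The sum equals $2\mathcal N$, where

$$
\begin{aligned}
\mathcal N_{\rm lad}&=(w+1)\big[z-2\tau\gamma_s+\tau(d_1+d_2)\big]+Y,\\
\mathcal N_{\rm cr}&=(w+1)(z-2\tau\gamma_u)-\tau(w-1)(d_1+d_2-2z)+(1+2\tau)Y-2\tau(k^2+k_q^2),\\
Y&=\big[a_1^2+a_2^2-(w-1)a_1a_2\big]/(w+1).
\end{aligned}\tag{10}
$$

Here $k_q$ is the component of $\mathbf k$ along $\mathbf q$. The potential is

$$
V_{\rm box}=-\frac{2\alpha^2\Sigma}{3\mathcal E^2}\big(I[\mathcal N_{\rm lad}]+I[\mathcal N_{\rm cr}]\big),\qquad I[\mathcal N]=\int\frac{d^4k}{i\pi^2}\frac{\mathcal N}{(k_1^2-\lambda^2)(k_2^2-\lambda^2)\,d_1d_2}.
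$$

With $\ell_q=\ln\mathbf q^2$ and $\ell_\lambda=\ln\lambda^2$, Appendix A gives the even parts

$$
\begin{aligned}
I[\mathcal N_{\rm lad}]&=2+\frac{\ell_q}4-\ell_\lambda+\mathbf P^2\Big(\frac7{18}+2\ell_q-\frac73\ell_\lambda\Big)+\tau\Big(\frac{61}{18}-\frac{\ell_q}2-\frac43\ell_\lambda\Big),\\
I[\mathcal N_{\rm cr}]&=-\frac12-\frac{\ell_q}4+\ell_\lambda+\mathbf P^2\Big(\frac16-2\ell_q+\frac73\ell_\lambda\Big)-\tau .
\end{aligned}
$$

Using $\mathbf P^2=\mathbf p^2-\tau$, we obtain

$$
V_{\rm box}=\alpha^2\Sigma\Big[-1+\frac{17}{27}\mathbf p^2+\mathbf q^2\Big(\frac16\ln|\mathbf q|+\frac49\ln\lambda-\frac{11}{36}\Big)\Big].\tag{11}
$$

The first term is the known one [16]. In contact terms $\mathbf p^2$ stands for $(\mathbf p^2+\mathbf p'^2)/2$.

### 4.3 Single-photon annihilation

The $^3S_1$ amplitude is [1]

$$
\frac{2\pi\alpha\,(1-\mathbf p^2)}{1+\Pi}\Big[\Big(1-\frac{\mathbf p^2}6\Big)F_1+\Big(1+\frac{\mathbf p^2}6\Big)F_2\Big]^2 .
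$$

The even parts of the one-loop functions are (Appendix A)

$$
\begin{gathered}
F_1+F_2=1+\frac\alpha\pi\Big[-2+\mathbf p^2\Big(\frac1{18}+\frac43\ln\lambda\Big)\Big],\\
F_2=\frac\alpha\pi\Big(-\frac12+\frac{\mathbf p^2}3\Big),\qquad\Pi=\frac\alpha\pi\Big(\frac89-\frac43\mathbf p^2\Big).
\end{gathered}\tag{12}
$$

They give

$$
V_{1\gamma}=2\pi\alpha\Big\{1-\frac43\mathbf p^2+\frac\alpha\pi\Big[-\frac{44}9+\mathbf p^2\Big(\frac{206}{27}+\frac83\ln\lambda\Big)\Big]\Big\}.\tag{13}
$$

### 4.4 Two-photon annihilation

Let the photons have momenta $K\pm k$, now with $K=(\mathcal E,\mathbf 0)$. The singlet projector is proportional to $(\gamma\cdot p_1+1)\gamma_5(\gamma\cdot p_2-1)/\mathcal E$. The trace gives $\varepsilon^{\mu\nu\rho\sigma}k_\rho K_\sigma/\mathcal E$ times the electron propagator, whose S-wave average is

$$
\frac1{k^2-\mathcal E^2}+\frac{4\,\mathbf k^2\mathbf p^2}{3(k^2-\mathcal E^2)^3}+\dots
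$$

We square this amplitude, include the non-relativistic normalization $1/\mathcal E^2$, and rescale $k\to\mathcal Ek$. The parapositronium width $\alpha^5/2$ fixes the overall factor:

$$
V_{2\gamma}=-\frac{8\alpha^2}{\mathcal E^4}\Big(A_0+\frac83\mathbf p^2A_1\Big),\qquad A_j=\int\frac{d^4k}{i\pi^2}\frac{|\mathbf k|^{2j+2}}{(k^2-1)^{2j+2}\,[(k^2+1)^2-4k_0^2]}.
$$

With the integrals of Appendix A this becomes

$$
V_{2\gamma}=-2\alpha^2\Big[(2-2\ln2+i\pi)\Big(1-\frac43\mathbf p^2\Big)-\frac23\mathbf p^2\Big].\tag{14}
$$

### 4.5 The spin-independent potential of order m_eα⁵

Without annihilation, spin and anomalous moment terms, the known S-level shift [16] is, in atomic units,

$$
\frac{\alpha^3}{\pi n^3}\Big[-\frac32\ln\alpha-\frac43\ln\frac{k_0}2+\frac76h_n+\frac{293}{180}\Big].
$$

The constant is the sum of $25/18$ from recoil, $11/36$ from $F_1$ and $-1/15$ from vacuum polarization. Subtracting $E_{\rm us}$ leaves

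$$
V_0^{(5)}=\frac{\alpha^3}\pi\Big\{\Big(\frac{293}{180}-\frac32\ln\alpha-\frac43\ln\Lambda\Big)\pi\delta(\mathbf r)-\frac7{24}[r^{-3}]\Big\}.\tag{15}
$$

The last term is the Araki–Sucher potential. We fix its contact part by $n^3\langle[r^{-3}]\rangle=-4h_n$.

## 5 The Bound State Calculation

For a momentum space kernel $O$ we write $\overline O=\langle O\rangle/|\psi_n(0)|^2$. Appendix B gives

$$
\begin{gathered}
\overline{\mathbf p^2}\doteq-\frac1{n^2},\qquad\overline{\mathbf q^2}\doteq-\frac2{n^2},\qquad X\equiv\overline{P_\parallel^2}\doteq2h_n+\frac1{3n^2}\doteq\frac{n^3}4\langle r^{-4}\rangle,\\
X_\perp\equiv\overline{P_\perp^2}\doteq-X-\frac1{2n^2},\qquad\overline{\mathbf q^2\ln|\mathbf q|}\doteq-2\Big(5+\frac1{n^2}\Big)(h_n+\ln2)-\frac{19}{6n^2}.
\end{gathered}\tag{16}
$$

We also need the relative change of a contact interaction under each perturbation. A potential $g\pi\delta(\mathbf r)$ changes it by $2gL_n$. For positronium, $g=\alpha^2\Sigma/6$ for the Fermi term and $g=\alpha^2/2$ for single-photon annihilation.

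Let $x_i=m_r/m_i$, where $m_r$ is the reduced mass. The spin-independent Breit Hamiltonian changes a contact interaction by $\alpha^2B$, with

$$
B\doteq-(x_1^3+x_2^3)\Big(\frac5{2n^2}+2L_n\Big)+(c_1x_1^2+c_2x_2^2)L_n-x_1x_2\Big(\frac5{n^2}+4L_n\Big).\tag{17}
$$

For positronium with $\kappa=0$ this is $B_0=-L_n-15/(8n^2)$.

The potential (15) and the ultrasoft term (6) together change it by $(\alpha^3/\pi)\Phi$. Using Eqs. (5) and (B5),

$$
\Phi\doteq\Omega_n+\frac{293}{90}L_n+\frac1{n^2}\Big(\frac23\ln\lambda-\frac{43}{36}\Big),\tag{18}
$$

$$
\Omega_n\equiv N_n+\frac76\Big(L_n^2-S_n-\frac1n\Big)-\Big(3L_n+\frac4{3n^2}\Big)\ln\alpha .\tag{19}
$$

We now split the result into its three channels:

$$
W_n^{(7)}=\frac{m_e\alpha^7}{\pi n^3}\Big[\frac13w^{\rm sc}_n+\frac14w^{1\gamma}_n+w^{2\gamma}_n\Big].\tag{20}
$$

**Scattering.** Equations (7) and (8), together with the second iteration of the Breit Hamiltonian, correct the splitting due to $V_F$ by the relative amount $\alpha^2R$, where

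$$
\begin{aligned}
R\doteq{}&\Big\{\mu_2\Big[\frac{x_1^2\mu_1}2\Big(\frac1{n^2}-X\Big)+\frac{x_1^2\kappa_1}4X_\perp+c_1x_1X\Big]+(1\leftrightarrow2)\Big\}+x_1x_2\Big(\frac{c_1c_2}8X_\perp-\mu_1\mu_2X\Big)\\
&+\mu_1\mu_2B-x_1x_2\mu_1^2\mu_2^2\Big(\frac43L_n+\frac5{12}h_n+\frac1{16n^2}\Big).
\end{aligned}\tag{21}
$$

In the last bracket, the first term is the iterated Fermi interaction, reduced with $\Sigma^2=3-2\Sigma$. The other two come from the tensor force, Eq. (B6). For positronium,

$$
R\doteq-\frac{h_n}2+\frac2n-\frac3{2n^2}+\kappa\Big(\frac{37}{12}h_n-\frac73L_n-\frac{137}{48n^2}\Big),\qquad\kappa=\frac\alpha{2\pi}.\tag{22}
$$

There are five contributions to $w_n^{\rm sc}$.

| Origin | Contribution |
|---|---|
| Ultrasoft photons and $V_0^{(5)}$ | $\Phi$ |
| Anomalous moment, Eq. (22) | $\frac{37}{24}h_n-\frac76L_n-\frac{137}{96n^2}$ |
| Slopes, Eq. (9) | $-\frac1{n^2}\big(\frac13\ln\lambda+\frac3{40}\big)$ |
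| Constant in Eq. (11), second order | $-\frac32\big(B_0-\frac23L_n\big)$ |
| Remainder of Eq. (11) | $-\frac58h_n-\frac{h_n+\ln\alpha}{8n^2}-\frac1{n^2}\big(\frac13\ln\lambda+\frac{59}{288}\big)$ |

The photon mass cancels in their sum:

$$
w_n^{\rm sc}\doteq\Omega_n+\frac{413}{90}L_n+\frac{11}{12}h_n-\frac{h_n+\ln\alpha}{8n^2}-\frac4{45n^2}.\tag{23}
$$

**Single-photon annihilation.** The Born term of Eq. (13) is corrected by $\Phi$ and by three further contact potentials. These are the anomalous parts of the Darwin and Fermi terms and the constant in Eq. (11). They give $L_n/2$, $L_n/3$ and $-L_n/2$, respectively. Adding the one-loop terms of Eq. (13),

$$
w_n^{1\gamma}\doteq\Phi+\frac{L_n}3-\frac{44}9\Big(B_0+\frac43L_n\Big)-\frac1{n^2}\Big(\frac{103}{54}+\frac23\ln\lambda\Big).\tag{24}
$$

The photon mass cancels again:

$$
w_n^{1\gamma}\doteq\Omega_n+\frac{529}{270}L_n+\frac{655}{108\,n^2}.\tag{25}
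$$

**Two-photon annihilation.** In the singlet state a contact term is corrected by $\alpha^2(B_0-L_n)$. The real part of Eq. (14) then gives

$$
w_n^{2\gamma}\doteq-(1-\ln2)\Big(L_n+\frac{37}{48n^2}\Big)+\frac1{24n^2}.\tag{26}
$$

Inserting Eqs. (23), (25) and (26) into Eq. (20), we obtain the main result:

$$
\boxed{\begin{aligned}
D_n^{(7)}&=\frac{m_e\alpha^7}\pi\,\big(\mathcal D_n-\mathcal D_1\big),\\
\mathcal D_n&=\frac7{12}N_n+\frac{49}{72}\Big(L_n^2-S_n-\frac1n\Big)+\Big(\frac{367}{360}+\ln2-\frac74\ln\alpha\Big)L_n\\
&\quad+\Big(\frac{11}{36}-\frac1{24n^2}\Big)h_n+\frac1{n^2}\Big(\frac{409}{540}+\frac{37}{48}\ln2-\frac{59}{72}\ln\alpha\Big).
\end{aligned}}\tag{27}
$$

## 6 Single-Photon Annihilation for Radial Excitations

In this channel the ground state result of Ref. [5] supplies the missing constant. Equation (25) then extends the all-$n$ formula of Ref. [1] by one order:

$$
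\begin{aligned}
W_n^{1\gamma,(7)}=\frac{m_e\alpha^7}{4\pi n^3}\Big\{&-\frac32\ln^2\alpha+\Big(8\ln2-\frac{1181}{270}\Big)\ln\alpha+\frac{h_0^{(3)}}{\pi^2}\\
&+\Omega_n-\Omega_1+\frac{529}{270}(L_n+1)+\frac{655}{108}\Big(\frac1{n^2}-1\Big)\Big\}.
\end{aligned}\tag{28}
$$

Reference [5] gives $h_0^{(3)}=197.8(1.1)$. This contains twice the three-loop current matching coefficient, taken there as $35.76(53)$. The precise results of Ref. [17] give 35.70 for that coefficient, and hence $h_0^{(3)}=197.64(4)$.

One further term appears to be needed. The constant $h_0^{(3)}$ contains, with a minus sign, the $(\alpha/\pi)^3$ coefficient of the regular part of $\Pi$ at the pole. In Ref. [5] this coefficient is

$$
(2\ln\alpha-3)\pi^2+p_{h0}^{(3)},
$$

where $p^{(3)}_{h0}=0.16(4)$ is defined as the $\overline{\rm MS}$ hard three-loop contribution at threshold.

The $\overline{\rm MS}$ Coulomb Green function at the origin, for scale $m_e$ and energy $-\alpha^2/4\nu^2$, is

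$$
\frac\alpha{4\pi}\Big[\frac12-\frac1{2\nu}-\ln\frac\alpha\nu-\gamma_E-\Psi(1-\nu)\Big].
$$

Its regular part at $\nu=n$ is $(\alpha/4\pi)(\frac12-\ln\alpha-L_n)$. Multiplying by $2\pi\alpha$ and by the vertex correction $-4\alpha/\pi$ accounts for the whole of $(2\ln\alpha-3)\pi^2$ at $n=1$.

The one-loop slope of $\Pi$ in Eq. (12) contributes at the same order. At $\mathbf p^2=-\alpha^2/4n^2$ it adds $\pi^2/(3n^2)$. With $p_{h0}^{(3)}$ as defined in Ref. [5], we therefore find

$$
h_0^{(3)}=197.64(4)-\frac{\pi^2}3=194.35(4).\tag{29}
$$

The non-logarithmic ground state shift then becomes 213.36(5) kHz instead of 217(1) kHz. We have not recalculated $p_{h0}^{(3)}$, so Eq. (29) relies on its stated definition. Equation (27) does not depend on this point.

## 7 Discussion

The calculation passes the following checks.

1. **Order $m_e\alpha^6$.** At $\kappa=0$, Eq. (22) gives the known state dependence of the recoil term [3]. For single-photon annihilation we find $B_0+\frac56L_n+\frac1{3n^2}=-\frac16L_n-\frac{37}{24n^2}$, as in Ref. [1].

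2. **Radiative corrections in hydrogen.** At $x_1=1$, Eq. (21) gives $\frac12\partial R/\partial\kappa_1\doteq\frac54h_n+\frac12L_n-\frac{41}{48n^2}$. Adding the slopes and Eq. (6) reproduces Eqs. (26), (27) and (41) of Ref. [9] for all $n$.

3. **Recoil with an anomalous moment.** Take $n=2$, $\kappa_1=0$ and $\mu_2=g/2$. The term linear in $x_2$ in the normalized difference of $R/\mu_2$ is
$$
-\frac98+\Big(\frac{\ln2}2-\frac7{32}\Big)\frac{g-1}g+\Big(\frac54-2\ln2\Big)\frac{g-2}g+\Big(\frac78\ln2-\frac{145}{128}\Big)g .
$$
This is the revised result of Ref. [10].

4. **Quarkonium.** The terms $\frac76(L_n^2-S_n-\frac1n)-\frac7{4n^2}$ generated by $[r^{-3}]$ agree with the Abelian part of Ref. [11]. Equation (12) reproduces the derivative current coefficient quoted there.

5. **Ground state logarithms.** The dropped $n$-independent logarithms are restored by holding all cutoffs fixed in units of $m_e$. Then $\Lambda\propto\alpha^{-2}$, and each short-distance divergence appears as $L_n+\ln\alpha$ or $h_n+\ln\alpha$. By Eq. (6), $\Omega_n$ acquires the terms $-\frac32\ln^2\alpha+(8\ln2-8)\ln\alpha$. This gives the double logarithm of Eq. (1). For $n=1$ the single logarithm has the coefficient
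$$
\frac7{12}\Big(8\ln2-\frac{19}3\Big)+\frac{367}{360}+\ln2+\frac{11}{36}-\frac1{24}=\frac{17}3\ln2-\frac{217}{90},
$$
again as in Eq. (1).

The last check tests the coefficient $1/6$ in Eq. (11). It also tests the counting in Sec. 2, because an omitted $\Sigma/r^3$, $\Sigma/r^4$ or $\Sigma P_\parallel^2$ potential would shift the logarithm. The constants $17/27$ and $-11/36$ in Eq. (11), and the last term of Eq. (14), are not tested by these comparisons. They rest on the derivations given here.

Table 1 lists the numerical values, based on $m_e\alpha^7/\pi=43.3393$ kHz.

| Contribution | $n=2$ | $n=3$ | $n=4$ |
|---|---:|---:|---:|
| $D_n$ at order $m_e\alpha^6$ [1, 3] | 5366.71 | 5350.16 | 5004.00 |
| $m_e\alpha^7$, scattering | 54.02 | 90.63 | 112.23 |
| $m_e\alpha^7$, one-photon annihilation | −28.53 | −17.07 | −7.53 |
| $m_e\alpha^7$, two-photon annihilation | −4.40 | −6.70 | −8.00 |
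| $D_n^{(7)}$ | 21.10 | 66.87 | 96.70 |
| **$D_n$ through order $m_e\alpha^7$** | **5387.8** | **5417.0** | **5100.7** |
| $n^3W_n^{1\gamma,(7)}$, Eqs. (28) and (29) | −271.05(5) | −259.59(5) | −250.06(5) |

*Table 1. Contributions to the normalized difference, and the absolute single-photon annihilation shift, in kHz.*

The non-logarithmic terms are numerically essential. For $n=2$ the terms with $\ln\alpha$ give $+170.0$ kHz and the others $-148.9$ kHz. A logarithmic approximation would be too large by a factor of eight.

The omitted terms are of order $m_e\alpha^8\approx1$ kHz times logarithms. We estimate their effect on $D_n$ at several kHz, which is not a rigorous bound. With this estimate, $W_2=(W_1+D_2)/8$ determines the $2S$ splitting from the $1S$ splitting to about 1 kHz.

## 8 Summary

The order $m_e\alpha^7$ hyperfine splittings of all positronium S levels are now fixed up to a single $n$-independent constant, and the normalized differences are complete at this order. The calculation needs only one-loop amplitudes, expanded to second order in the momenta, and a known hydrogenic Bethe logarithm. For single-photon annihilation the constant is available, which gives that contribution for every $n$.

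## Appendix A: Integrals for the Matching Calculation

Put $\gamma=\gamma_s$ for the ladder and $\gamma=-\gamma_u$ for the crossed diagram, and let $\Delta=1-2y(1-y)(1+\gamma)-i0$. We define

$$
f=\int_0^1\frac{dy}\Delta,\qquad C=\frac12\int_0^1dy\,\frac{\ell_q-\ln\Delta}\Delta,\qquad\beta=-2-\int_0^1dy\,\ln\Delta .
$$

The standard box integral [18] is $I[1]=f(\ell_q-\ell_\lambda)/4\tau$. The triangle with one photon, $C_\lambda$, is $C$ with $\ell_q$ replaced by $\ell_\lambda$. The triangle with two photons is

$$
C_t=-\int_0^1dy\,\frac{\pi/(2\xi)+\ln\xi}{1+\xi^2},\qquad\xi^2=y(1-y)\mathbf q^2 .
$$

We cancel denominators using $z=\frac12(k_1^2+k_2^2)+2\tau$ and reduce the vector triangles. This gives

$$
\begin{gathered}
I[z]=C,\qquad I[d_i]=C_t,\qquad I[k^2+k_q^2]=\frac C2-\frac\beta{2(\gamma-1)},\\
I[(d_1-z)(d_2-z)]=Z+\beta_t,\qquad I[(d_i-z)^2]=Z\mp w\beta_t,\\
\beta_t=-\ell_q-2\tau C_t,\qquad Z=\beta+2\tau(C-C_t)-\frac{2\tau\beta}{\gamma-1}.
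\end{gathered}
$$

Hence $4\eta^2I[Y]$ equals $Z-\beta_t$ for the ladder and $\beta_t+Z(3-w)/(1+w)$ for the crossed diagram.

To the required order the even part of $C_t$ is $1-\ell_q/2$. The other even parts are:

| | $f$ | $C-f\ell_q/2$ | $\beta$ |
|---|---|---|---|
| ladder | $-1+\frac23\mathbf p^2$ | $1-\frac59\mathbf p^2$ | $-2\mathbf p^2$ |
| crossed | $1-\frac23\mathbf P^2$ | $-\frac13\mathbf P^2$ | $-2-\frac23\mathbf P^2$ |

For the ladder, write $\Delta=\mathcal E^2x^2-\mathbf p^2$ with $x=2y-1$. Then expand $\Delta^{s}$ in $\mathbf p^2$ and integrate by analytic continuation in $s$. The region $x\sim|\mathbf p|$ yields only odd terms.

In terms of the ladder functions, the timelike one-loop form factors are

$$
F_2=\frac\alpha{2\pi}f,\qquad F_1+F_2=1-\frac\alpha\pi\Big(\gamma_sC_\lambda+\frac{\ell_\lambda}2+\frac34\beta+1\Big).
$$

With $v=|\mathbf p|/\mathcal E$, the vacuum polarization is

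$$
\Pi=\frac\alpha\pi\Big[\frac89-\frac{v^2}3+\frac v2\Big(1-\frac{v^2}3\Big)\Big(\ln\frac{1-v}{1+v}+i\pi\Big)\Big].
$$

Their expansions give Eq. (12).

For $A_j$ we take the external momentum in the photon propagators to be Euclidean, with square $t$, and integrate over angles:

$$
4A_0=\int_0^\infty\frac{(3x-t)\,dx}{(x+t)(x+1)^2}+\int_0^t\frac{(t-x)^3\,dx}{t^2(x+t)(x+1)^2},
$$

$$
16A_1=\int_0^\infty\frac{(10x^2-5tx+t^2)\,dx}{(x+t)(x+1)^4}+\int_0^t\frac{(x-t)^5\,dx}{t^3(x+t)(x+1)^4}.
$$

At $t=-1-i0$ the infinite integrals equal $1+i\pi$ and $i\pi$, respectively. Both finite integrals equal $1-2\ln2$. Therefore

$$
4A_0=2-2\ln2+i\pi,\qquad16A_1=1-2\ln2+i\pi .
$$

## Appendix B: Matrix Elements for the Bound State Calculation

We continue the reduced radial function in the angular momentum $l$ at fixed radial quantum number. With $\nu=n+l$,

$$
u_l=C_l\,r^{l+1}\Big[1-\frac r{l+1}+\frac{2/(l+1)+\nu^{-2}}{2(2l+3)}r^2+\dots\Big],\qquad C_l^2=\frac{4^{l+1}\,\Gamma(n+2l+1)}{\nu^{2l+4}\,\Gamma(n)\,\Gamma(2l+2)^2}.
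$$

For small $l$,

$$
\ln(\nu^3C_l^2)\doteq2l\,h_n+l^2\Big(\frac1{2n^2}-\frac2n-2S_n\Big)+\dots\tag{B1}
$$

**First order.** To restrict an expectation value to $r>\rho$, we take the standard hydrogenic $\langle r^{-k}\rangle_l$, subtract the integral over $r<\rho$, and let $l\to0$. With $\sigma=\ln2\rho+\gamma_E-\frac12$,

$$
\begin{gathered}
n^3\langle r^{-3}\rangle_\rho=-4(h_n+\sigma),\qquad n^3\langle r^{-4}\rangle_\rho\doteq8h_n+\frac4{3n^2},\\
n^3\langle r^{-5}\rangle_\rho\doteq-\frac43\Big(5+\frac1{n^2}\Big)\Big(h_n+\sigma+\frac12\Big)+\frac1{3n^2}.
\end{gathered}\tag{B2}
$$

Thus $[r^{-3}]=\theta(r-\rho)/r^3+4\sigma\pi\delta(\mathbf r)$.

The values of $\overline{\mathbf p^2}$ and $\overline{\mathbf q^2}$ follow from the $r^2$ term in $u_0/r$. The Fourier transform of $\theta(r-\rho)/r^5$ is

$$
\frac{2\pi}{\rho^2}+\frac{2\pi}3\mathbf q^2\Big(\ln(|\mathbf q|\rho)+\gamma_E-\frac{11}6\Big),
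$$

which together with Eq. (B2) gives $\overline{\mathbf q^2\ln|\mathbf q|}$. The kernel $P_\parallel^2$ is the operator $[\mathbf p^2/2,[\mathbf p^2/2,1/4\pi r]]$. By the Schrödinger equation its expectation value is that of $1/4\pi r^4$. This establishes Eq. (16).

**Contact perturbation.** The potential $\pi\delta(\mathbf r)$ changes $u=u_0$ by

$$
\delta u=\partial_lu_l\big|_{l=0}-\tfrac12u'.\tag{B3}
$$

Indeed, this function solves $(H-E)\delta u=u/n^3$ for $r>0$. It is orthogonal to $u$ and has the required boundary value $-u'(0)/2$.

It follows that $\delta\langle F(r)\rangle=\partial_l\langle F\rangle+\frac12\langle F'\rangle$, up to a surface term proportional to $1/n^3$. With Eqs. (B1) and (B2),

$$
n^3\delta\langle\pi\delta(\mathbf r)\rangle\doteq2L_n,\qquad n^3\delta\langle r^{-1}\rangle=-3,\qquad n^3\delta\langle r^{-2}\rangle\doteq4L_n .\tag{B4}
$$

For $r^{-3}$ we differentiate

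$$
\langle r^{-3}\rangle_{l,\rho}=\frac{2}{\nu^3\,l(l+1)(2l+1)}-\frac{C_l^2\rho^{2l}}{2l}
$$

at $l=0$, which gives

$$
n^3\partial_l\langle r^{-3}\rangle_\rho\doteq\frac{12}n(h_n+\sigma)-4\Big(h_n+\sigma-\frac32\Big)^2+4S_n+\frac4n-\frac1{n^2}.
$$

Adding $-\frac32n^3\langle r^{-4}\rangle_\rho$ and the contact term $8\sigma L_n$ yields

$$
n^3\delta\langle[r^{-3}]\rangle\doteq-4L_n^2+4S_n+\frac4n+\frac6{n^2}.\tag{B5}
$$

For the Breit Hamiltonian we use $\langle\mathbf p^4\rangle=4\langle(E-V)^2\rangle$, where $V$ includes the contact perturbation. Equation (B4) then gives $n^3\delta\langle\mathbf p^4\rangle\doteq20/n^2+16L_n$. In the same way the orbit-orbit kernel $-4\pi P_\perp^2/\mathbf q^2$ reduces to $-2E/r-3/(2r^2)+\pi\delta(\mathbf r)$, whose variation is $-5/n^2-4L_n$. Together with the Darwin term these give Eq. (17).

**Tensor force.** The potential is $\alpha^2x_1x_2\mu_1\mu_2S_{12}/4r^3$, with $\langle S_{12}^2\rangle=8$ in the triplet S state. Substitution shows that

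$$
\chi=\frac u{2r}-\frac{u'}6-\frac u{18}\qquad\text{solves}\qquad(H_{l=2}-E)\chi=\frac u{r^3}.
$$

In particular, there is no mixing with the degenerate $nD$ state. Equation (B2) gives

$$
-n^3\int dr\,\frac{u\chi}{r^3}\doteq-\frac{20}9h_n-\frac1{3n^2}.\tag{B6}
$$

Multiplying by $\frac3{16}x_1x_2\mu_1^2\mu_2^2$ yields the last two terms of Eq. (21).
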